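\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\E{\mathbf{E}}
\def\Pr{\mathbf{Pr}}
\def\Var{\mathbf{Var}}
\def\cA{{\cal A}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\tm{t_{\rm meet}}
\def\tc{t_{\rm coal}}
\def\disc{{\rm disc}}
\def\cont{{\rm cont}}
\newcommand{\brac}[1]{\left(#1\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\proofstart}{{\noindent \bf Proof. }}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}

\begin{document}

\title{Coalescing Random Walks and Voting\\ in Discrete and Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coalescing random walks, and the voter model which is dual to them, are studied in two forms.
In {\em discrete time\/} all particles step together. In {\em continuous time\/} each has its own
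Poisson clock. The two theories have been developed separately, as no general way was known to carry
a bound from one to the other, even for lazy walks.

We prove that the two forms are equivalent. Let $P$ be any lazy irreducible Markov chain on $n$ states,
reversible or not, and give the continuous-time walk the generator $P-I$.
Then the meeting times and the coalescence times satisfy
\[
\tm^{\disc}=\Theta(\tm^{\cont}),\qquad \tc^{\disc}=\Theta(\tc^{\cont}),\qquad
|\tc^{\disc}-\tc^{\cont}|=O\brac{\tm^{\cont}+\log^7 n},
\]
with absolute constants. In particular, on every connected graph, lazy synchronous voting
and asynchronous voting reach consensus in the same expected number of rounds, up to a constant factor.

The equivalence also holds at each vertex and each time. If $\rho_t(x)$ is the probability that $x$ is occupied
at time $t$, or dually that the opinion of $x$ survives until time $t$, then
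$\rho_{6t}(x)$ in either model is at most a constant times $\rho_t(x)$ in the other.
This statement includes infinite graphs.
\end{abstract}

\section{Introduction}

Put one particle on each vertex of a set $V$, $|V|=n\ge2$. The particles move independently according to a
transition matrix $P$, and particles which find themselves on the same vertex merge and move together from then on.
In the {\em discrete-time\/} model every particle takes one $P$-step in each round.
In the {\em continuous-time\/} model each particle takes $P$-steps at the rings of its own Poisson clock of rate $1$.
We call $P$ {\em lazy\/} if $P(x,x)\ge1/2$ for all $x$. The main example is the lazy random walk on a connected graph.

The {\em coalescence time\/} $\tc$ is the expected time until a single particle is left.
The {\em meeting time\/} $\tm$ is the same quantity for two particles, maximized over their starting vertices.
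These are the parameters $C(n)$ and $C(2)$ of Cooper, Els\"asser, Ono and Radzik~\cite{CEOR}.
The {\em occupation probability\/} $\rho_t(x)$ is the probability that there is a particle on $x$ at time $t$.
Superscripts $\disc$ and $\cont$ indicate the model.

In the {\em voter model\/} all vertices begin with different opinions, and a vertex $z$ updates by copying the opinion of a
vertex drawn from $P(z,\cdot)$. By duality (see~\cite{AlFi}), $\tc$ is the expected time to consensus, and $\rho_t(x)$ is the
probability that the opinion of $x$ is still present at time $t$.
Discrete time corresponds to {\em synchronous\/} voting. Continuous time corresponds to {\em asynchronous\/} voting:
if one uniformly chosen vertex updates in each step, then consensus takes $n\,\tc^{\cont}$ steps in expectation.

\subsection*{Previous work on the two models}

Most probabilistic results are for continuous time. Bramson and Griffeath~\cite{BG} found the asymptotics of $\rho_t$ on $\Z^d$,
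and Cox~\cite{Cox} those of $\tc$ on tori. For reversible chains, Aldous~\cite{Aldous} bounded $\tm$ by a constant times
the maximum hitting time $H_{\max}$, and Oliveira~\cite{Ol12} proved the conjecture $\tc=O(H_{\max})$.
Oliveira~\cite{Ol13} gave conditions for mean-field behaviour.
Hermon, Li, Yao and Zhang~\cite{HLYZ} determined the decay of $\rho_t$ on large classes of transitive and random graphs.

Results in distributed computing are mostly for discrete time. Hassin and Peleg~\cite{HP} bounded the voting time by $O(n^3\log n)$.
For the lazy walk on a graph, with stationary distribution $\pi$ and second eigenvalue $\lambda_2$, it is shown in~\cite{CEOR} that
\begin{equation}\label{ceor}
\tc^{\disc}=O\brac{\frac{1}{1-\lambda_2}\brac{\log^4n+\|\pi\|_2^{-2}}}.
\end{equation}
Berenbrink {\em et al.}~\cite{BGKM} gave bounds in terms of conductance.
Kanade, Mallmann-Trenn and Sauerwald~\cite{KMS} proved that
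\begin{equation}\label{kms}
\tc^{\disc}=O\brac{\tm^{\disc}+\sqrt{\tm^{\disc}\,t_{\rm mix}}\,\log n},
\end{equation}
where $t_{\rm mix}$ is the mixing time, and constructed graphs on which this is tight.

So far, crossing from one model to the other has required a new proof each time.
For instance, the discrete-time form of Oliveira's theorem was obtained in part in~\cite{KMS},
and in full by Oliveira and Peres~\cite{OP}, who adapted the original argument.
Kanade {\em et al.}~\cite{KMS} point out that no general method of transfer is known in either direction, even for lazy walks.

For a single walk the corresponding question is well understood. The two models have equal expected hitting times,
and their mixing times are compared by Chen and Saloff-Coste~\cite{CSC}.
For reversible chains, meeting times can be approached by comparing Dirichlet forms.
But the inequalities $\tm\le\tc=O(\tm\log n)$ are tight at both ends, so information about two walks leaves a gap of a factor $\log n$.

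\subsection*{General results on the equivalence of the models}

Throughout, $C$ and $c$ are positive absolute constants, which may change from line to line.
Constants in the notation $O(\cdot)$ and $\asymp$ are absolute as well.

\begin{theorem}\label{main}
For every lazy irreducible Markov chain on $n\ge2$ states,
\begin{equation}\label{equiv}
\tm^{\disc}\asymp\tm^{\cont}\qquad\mbox{and}\qquad \tc^{\disc}\asymp\tc^{\cont}.
\end{equation}
Moreover,
\begin{equation}\label{additive}
|\tc^{\disc}-\tc^{\cont}|\le C\brac{\tm^{\cont}+\log^7n}.
\end{equation}
\end{theorem}

By \eqref{additive}, if $\tc$ is of larger order than both $\tm$ and $\log^7n$, then even its leading constant is the same in the two models.
Theorem~\ref{main} rests on a comparison which holds vertex by vertex.

\begin{theorem}\label{pointwise}
For every lazy Markov chain on a finite or countable set, every state $x$ and every integer $t\ge0$,
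\[
\rho^{\disc}_{6t}(x)\le C\rho^{\cont}_t(x)\qquad\mbox{and}\qquad \rho^{\cont}_{6t}(x)\le C\rho^{\disc}_t(x).
\]
\end{theorem}

No reversibility or regularity is assumed. Thus a bound on the order of $\tm$ or $\tc$, for any family of lazy chains,
need only be proved in one model. For example, \eqref{ceor}, \eqref{kms} and the lower bound construction of~\cite{KMS}
hold in continuous time, and the coalescence theorems of~\cite{Ol12} and~\cite{OP} are equivalent for lazy walks on graphs.
In the other direction, it is shown in~\cite{HLYZ} that $t\rho_t^{\cont}$ has a positive finite limit on every infinite transient
unimodular transitive graph. By Theorem~\ref{pointwise}, $\rho_t^{\disc}$ is of order $1/t$ on all these graphs.
On any locally finite graph, the expected total time for which a given vertex is occupied is finite in both models or in neither.

The form of the statements is forced by simple examples.
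For the lazy walk on the complete graph, $\tc^{\cont}\sim2n$ and $\tc^{\disc}\sim8n/3$, so the term $\tm$ is needed in \eqref{additive}.
On the star, $\tm=O(1)$, while $\tc^{\cont}\sim2\log n$ and $\tc^{\disc}\sim\log_2n$.
So some power of $\log n$ is needed in \eqref{additive}, and some change of time scale is needed in Theorem~\ref{pointwise}.
We do not claim that $7$ and $6$ are the best values.
Laziness cannot simply be dropped, as simple random walks on a bipartite graph never all coalesce in discrete time.
We do not treat non-lazy walks.

The difficulty is that the two clocks have different variances, so individual meetings are not comparable.
Let two particles travel along directed paths which cross at one vertex, at distances $L$ and $L+L^{2/3}$ from the starting points.
They meet there with probability $\exp(-(1/2+o(1))L^{1/3})$ in discrete time, and $\exp(-(1/4+o(1))L^{1/3})$ in continuous time.
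For this reason we do not attempt to couple the two systems.

\subsection*{Structure of the paper}

We treat both directions at once, using a family of models which contains the discrete one and converges to the continuous one.
Let $K=2P-I$, which is a stochastic matrix, and let
\[
P_a=(1-a)I+aK,\qquad \cA=\{1/2,\,1/4,\,1/6,\ldots\}.
\]
For $a\in\cA$, the {\em $a$-system\/} is the discrete-time system with matrix $P_a$, in which a round lasts for time $a$.
We write $\rho^a_t$, $\tm^a$ and $\tc^a$ for its parameters, measured in time rather than in rounds.

The $a$-system has {\em immigration\/} $(\mu_s)$ if, at the end of the round from $s$ to $s+a$,
each vertex $x$ independently receives a Poisson number of new particles with mean $a\mu_s(x)$.
The central step is to show that the choice of $a$ is immaterial when the immigration varies slowly.

\begin{theorem}\label{slow}
There are absolute constants $C$ and $T_0$ such that the following holds. Let $a,b\in\cA$, let $T\ge T_0$ be an integer,
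and let $\mu:V\to(0,\infty)$. Put
\begin{equation}\label{profile}
\ell=T^{3/4},\qquad \mu_s=e^{-|s|/\ell}\mu .
\end{equation}
Let $\rho^{a,+}_T$ be the occupation probabilities at time $T$ of the $a$-system with immigration $(\mu_s)$ which is empty at time $0$.
Let $\rho^{b,\pm}_T$ be those of the $b$-system with the same immigration which has been running since time $-\infty$.
Then $\rho^{a,+}_T(x)\le C\rho^{b,\pm}_T(x)$ for all $x$.
\end{theorem}

Section~\ref{walks} collects facts about one walk. Section~\ref{multi} proves two complementary inequalities.
The rate at which particles merge always satisfies a certain quadratic bound (Lemma~\ref{pairs}).
Conversely, any proposed rate which satisfies such a bound yields an upper estimate for the occupation probabilities (Lemma~\ref{criterion}).
The quadratic bound involves only one walk. In Section~\ref{secslow} we carry it from one clock to another, and so prove Theorem~\ref{slow}.
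Theorems~\ref{pointwise} and~\ref{main} are deduced in Sections~\ref{secpoint} and~\ref{secmain}.

Three ingredients have precedents. Negative correlation of occupied sites is due to Arratia~\cite{Arratia},
and its use in rate equations follows van den Berg and Kesten~\cite{BK}.
Bounding $\rho_t$ by following a voter cluster until it becomes large goes back to~\cite{BG}.
Estimating hitting probabilities by quadratic forms is the capacity method of Benjamini, Pemantle and Peres~\cite{BPP}.

\section{Random walk properties}\label{walks}

From now on $V$ is finite. For a measure $u$ and a function $f$ on $V$ we write $u(f)=\sum_xu(x)f(x)$ and $u(A)=u(\one_A)$.
Matrices act as $uK$ and $Kf$. A function which appears in a product of matrices stands for a diagonal matrix.
Inequalities between vectors hold coordinatewise.

The $(1/2)$-system is the discrete-time model run at double speed.
The one-round transition matrix of the set of occupied vertices in the $a$-system is $I+a{\cal L}+O_n(a^2)$, where ${\cal L}$ is the generator of
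the continuous-time model run at double speed. So occupation probabilities and expected absorption times converge as $a\to0$,
and it is enough to prove the following for all $a,b\in\cA$:
\begin{gather}
\rho^a_{6t}\le C\rho^b_t\qquad(t=0,\tfrac12,1,\ldots),\label{goal1}\\
\tm^a\le C\tm^b,\qquad \tc^a\le C\tc^b,\qquad \tc^a\le\tc^b+C(\tm^b+\log^7n).\label{goal2}
\end{gather}
Irreducibility is assumed only for \eqref{goal2}. Note that $\tm^b\ge1/2$, since one of the two particles has to move.

In each round an $a$-walk {\em jumps\/} according to $K$ with probability $a$, and otherwise stays where it is.
For $r\in a\Z$, $r\ge0$, the number of jumps in time $r$ is binomial with parameters $r/a$ and $a$.
It has mean $r$ and variance between $r/2$ and $r$. We denote its distribution by $p^a_r(j)$.

\begin{lemma}\label{binom}
Uniformly in $a\in\cA$,
\begin{align}
p^a_r(j)&\le \frac{C}{1+\sqrt r}\,e^{-c|\sqrt j-\sqrt r|}&&\mbox{for all } j\ge0,\label{binup}\\
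p^a_r(j)&\ge c/\sqrt r&&\mbox{if } r\ge1 \mbox{ and } \max(0,r-8\sqrt r)\le j\le r.\label{binlow}
\end{align}
\end{lemma}

\proofstart
Write $p=p^a_r$ and $d=|j-r|$. The law $p$ is unimodal with mode $j_0=\lfloor r+a\rfloor$, and $p(j_0)\asymp1/(1+\sqrt r)$.
This gives \eqref{binup} when $d\le4(1+\sqrt r)$.
For larger $d$, at least $d/2$ integers $i$ satisfy $|i-r|\ge d/2$ and $p(i)\ge p(j)$.
Bernstein's inequality then gives $p(j)\le(4/d)e^{-cd^2/(r+d)}$, and $d^2/(r+d)\ge(\sqrt j-\sqrt r)^2/2$.

For $\max(1,r-8\sqrt r)\le i\le j_0$ we have $i\ge r/256$, so
\[
\frac{p(i)}{p(i-1)}=1+\frac{r+a-i}{i(1-a)}\le1+\frac{C}{\sqrt r}.
\]
Multiplying $O(\sqrt r)$ of these ratios proves \eqref{binlow}.
\proofend

\begin{lemma}\label{mix}
Let $K$ be irreducible with stationary distribution $\pi$, and let $\epsilon>0$. There is an integer time, at most $C_\epsilon\tm^b$,
at which the $a$-walk is within $\epsilon$ of $\pi$ in total variation from every starting vertex.
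The constant $C_\epsilon$ depends only on $\epsilon$.
\end{lemma}

\proofstart
Let $r$ be the least perfect square with $r\ge4\tm^b$. By coupling, the laws at time $r$ of the $b$-walks from any $x$ and $y$
have a common part of mass at least $3/4$. These laws are $\sum_jp^b_r(j)K^j(x,\cdot)$ and $\sum_jp^b_r(j)K^j(y,\cdot)$.
Deleting the terms with $|j-r|>4\sqrt r$ removes mass at most $1/16$ from each, and so leaves a common part of mass at least $1/2$.
Put $r'=r+4\sqrt r$. By Lemma~\ref{binom}, $p^a_{r'}(j)\ge c\,p^b_r(j)$ for every remaining $j$.
Hence the laws of the two $a$-walks at time $r'$ have a common part of mass at least $c/2$. Now iterate.
\proofend

\section{Multiple random walks}\label{multi}

We construct the $a$-system from independent random maps. In the round from $s$ to $s+a$ each vertex $z$ independently chooses
$\phi_s(z)$ with law $P_a(z,\cdot)$, and a particle on $z$ moves to $\phi_s(z)$.
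Let $\eta_s$ be the set of occupied vertices, and $\rho_s(x)=\Pr(x\in\eta_s)$.
The systems we consider start from $V$, or start from $\emptyset$, or run from time $-\infty$ with finite total expected immigration.

Let $Y_s(x)$ be the number of particles on $x$ at the end of this round, including immigrants, before they merge.
The {\em merging rate\/} is $S_s(x)=a^{-1}\E(Y_s(x)-1)_+$. Thus
\begin{equation}\label{rate}
\rho_{s+a}=\rho_sP_a+a(\mu_s-S_s).
\end{equation}

Given a vertex $x$ and a time $T$, the {\em dual process\/} is defined backwards in time by $\xi_T=\{x\}$ and $\xi_s=\phi_s^{-1}(\xi_{s+a})$.
A particle present at time $s$ is on $x$ at time $T$ exactly when it lies in $\xi_s$.
Given $\xi_{s+a}$, the events $\{z\in\xi_s\}$ are independent, with probabilities $(P_a\one_{\xi_{s+a}})(z)$.
For the system started from $V$ without immigration, $\rho^a_t(x)$ is the probability that the dual survives for time $t$.
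In particular it is non-increasing in $t$.

The first lemma is Arratia's inequality~\cite{Arratia}. We include a proof which covers our setting.

\begin{lemma}\label{negcor}
We have $\Pr(y,z\in\eta_s)\le\rho_s(y)\rho_s(z)$ for $y\ne z$. Consequently $\Var|\eta_s|\le\E|\eta_s|$.
Also, for every $A\subseteq V$,
\begin{equation}\label{hitset}
\tfrac12\min(1,\rho_s(A))\le\Pr(\eta_s\cap A\ne\emptyset)\le\min(1,\rho_s(A)).
\end{equation}
\end{lemma}

\proofstart
Let $F_s(A)=\Pr(\eta_s\cap A=\emptyset)$, a decreasing function of $A$. We claim that $F_s(A\cup B)\le F_s(A)F_s(B)$ for disjoint $A,B$.
This holds for the initial sets $V$ and $\emptyset$. For the inductive step we use
$F_{s+a}(A)=e^{-a\mu_s(A)}\,\E F_s(\phi_s^{-1}A)$.
Given $\phi_s^{-1}A=X$, the set $\phi_s^{-1}B$ contains each $z\notin X$ independently, with a probability not depending on $X$.
So $\E[F_s(\phi_s^{-1}B)\mid X]$ increases with $X$, while $F_s(X)$ decreases. Harris's inequality gives
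\[
\E\,[F_s(\phi_s^{-1}A)F_s(\phi_s^{-1}B)]\le\E F_s(\phi_s^{-1}A)\;\E F_s(\phi_s^{-1}B),
\]
which completes the induction. A system run from $-\infty$ is a limit of systems started empty.
The claim for singletons is the first assertion. It also gives $F_s(A)\le e^{-\rho_s(A)}$, and hence \eqref{hitset}.
\proofend

By Lemma~\ref{negcor}, the quadratic form
\[
\Gamma_s(f)=\rho_s(f)^2-\sum_{y\ne z}\Pr(y,z\in\eta_s)f(y)f(z)
\]
has non-negative coefficients, and $\Gamma_s(\one_x)=\rho_s(x)^2$.
Let $m_s=\E Y_s=\rho_sP_a+a\mu_s$, and regard $Y_s$ as a measure. Summing $h(\cdot)h(\cdot)$ over ordered pairs of distinct arrivals gives
\begin{equation}\label{factorial}
\E\,[Y_s(h)^2-Y_s(h^2)]=m_s(h)^2-\Gamma_s(P_ah).
\end{equation}

\begin{lemma}\label{oneround}
If $\rho_{s+a}(x)\le1/2$, then $S_s(x)\le2\rho_{s+a}(x)\,(\rho_sK+\mu_s)(x)$.
\end{lemma}

\proofstart
Write $Y=Y_s(x)$, $m=\E Y$ and $J=(\rho_sK+\mu_s)(x)$, so that $m=(1-a)\rho_s(x)+aJ$. By \eqref{factorial},
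\[
\E\,Y(Y-1)\le m^2-(1-a)^2\rho_s(x)^2\le2amJ .
\]
As $(Y-1)_+\le Y(Y-1)/2$, we get $S_s(x)\le mJ$.
Also $\rho_{s+a}(x)\ge m^2/\E Y^2\ge m/(1+m)$, so $m\le2\rho_{s+a}(x)$.
\proofend

The next lemma is the quadratic bound on the merging rate. It expresses the fact that every merger uses up a pair of particles.

\begin{lemma}\label{pairs}
Let $h_r$, for $r\in a\Z\cap[r_0,s]$, be functions with $h_s=\one_x$ and $0\le h_r\le P_ah_{r+a}$.
Put $\Sigma=\sum_{r_0\le r<s}aS_r(h_{r+a})$. Then
\[
2\sum_{r_0\le r<s}aS_r(h_{r+a}^2)\le\rho_s(x)^2+2\Sigma\max_{r_0<r\le s}\rho_r(h_r)+\Sigma^2 .
\]
\end{lemma}

\proofstart
For $h\ge0$,
\[
Y_r(h)^2-Y_r(h^2)\ge\sum_{y\ne z}\one\{y,z\in\eta_{r+a}\}h(y)h(z)+2\sum_y(Y_r(y)-1)_+h(y)^2 .
\]
Take expectations, and use \eqref{factorial} and $m_r=\rho_{r+a}+aS_r$. This gives
\[
\Gamma_{r+a}(h)\ge\Gamma_r(P_ah)+2aS_r(h^2)-aS_r(h)\brac{2\rho_{r+a}(h)+aS_r(h)} .
\]
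Put $h=h_{r+a}$, note that $\Gamma_r(P_ah_{r+a})\ge\Gamma_r(h_r)\ge0$, and sum over $r$.
\proofend

We now prove the converse. In the statement, $v$ is a proposed density and $\sigma$ a proposed merging rate.
Neither has to come from the $a$-system.

\begin{lemma}\label{criterion}
Consider the $a$-system with immigration $(\mu_s)$ which is empty at time $0$. Let $L\ge1$.
For $s\in a\Z\cap[0,T]$ let $v_s>0$, $\sigma_s\ge0$ and $0\le\beta_s\le1$ be vectors, and put $Q_s=(1-a)I+aK\beta_s$.
Suppose that the following hold whenever $0<s\le T$ and $v_s(x)\le1/L$, where $r=s-a$.
\begin{itemize}
\item[\rm(i)] $v_s(x)\ge(v_rP_a)(x)+a\mu_r(x)-a\sigma_r(x)$.
\item[\rm(ii)] $\sigma_r(x)\le v_s(x)$ and $(1-\beta_r(x))\,(v_rK)(x)\le L\sigma_r(x)$.
\item[\rm(iii)] With $h_0=\one_x$ and $h_{k+1}=Q_{s-(k+1)a}h_k$, we have
$\sum_{0\le k<s/a}a\,\sigma_{s-(k+1)a}(h_k^2)\le Lv_s(x)^2$.
\end{itemize}
Then $\rho_T\le144L^2v_T$.
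\end{lemma}

\proofstart
We construct a supermartingale for the dual process. Let $\theta=1/(72L^2)$ and $\bar v_s=\min(v_s,\theta)$.
Let $\chi_s$ be the indicator of $\{v_s<\theta\}$. Define matrices by $B_0=0$ and
\[
B_{r+a}=\chi_{r+a}\brac{Q_r^{\top}B_rQ_r+2a\,{\rm diag}(\sigma_r)}\chi_{r+a}.
\]
They are positive semidefinite and have non-negative entries. Unrolling the recursion and using (iii) gives
$B_s(x,x)\le2L\bar v_s(x)^2$. Therefore
\begin{equation}\label{Bbound}
0\le B_s(y,z)\le2L\bar v_s(y)\bar v_s(z)\qquad\mbox{for all } y,z .
\end{equation}
Write $B_s[f,g]=f^\top B_sg$ and $\psi(y)=y-2Ly^2$. On $[0,2\theta]$ the slope of $\psi$ lies between $1/2$ and $1$. Define
\[
H_s(f)=\psi(\bar v_s(f))+B_s[f,f],\qquad
\Phi_s(A)=\begin{cases}H_s(\one_A)&\mbox{if }\bar v_s(A)<\theta,\\ \theta/2&\mbox{otherwise.}\end{cases}
\]
Note that $\Phi_s\ge0$. We claim that if $\bar v_s(A)<\theta$ and $r=s-a$, then
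\begin{equation}\label{super}
\E\,\Phi_r(\phi_r^{-1}A)+\tfrac12a\mu_r(A)\le\Phi_s(A).
\end{equation}
Put $A'=\phi_r^{-1}A$, $f=P_a\one_A$, $m=v_s(A)$ and $D=a\sigma_r(A)$. All vertices of $A$ have $v_s<\theta$. By (i) and (ii),
\begin{equation}\label{mass}
\bar v_r(f)\le m+D-a\mu_r(A),\qquad m+D\le2m\le2\theta .
\end{equation}

We first show that $\E\Phi_r(A')\le H_r(f)$. The coordinates of $\one_{A'}$ are independent with mean $f$.
By \eqref{Bbound}, the quadratic part of $H_r$ has non-positive diagonal coefficients, so $\E H_r(\one_{A'})\le H_r(f)$.
It remains to check that $\E[H_r(\one_{A'})\mid\bar v_r(A')\ge\theta]\ge\theta/2$.
Reveal the coordinates one by one, and stop when the $\bar v_r$-mass of the revealed members of $A'$ reaches $\theta$.
This mass is then at most $2\theta$. The unrevealed mass has mean at most $2\theta$ and variance at most $2\theta^2$.
So, conditionally on what has been revealed, $\bar v_r(A')$ has mean at least $\theta$ and second moment at most $18\theta^2$.
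The conditional mean of $H_r(\one_{A'})$ is therefore at least $\theta-36L\theta^2\ge\theta/2$, as required.

Next we bound $H_r(f)$. By \eqref{mass},
\[
\psi(\bar v_r(f))\le\psi(m)+D-\tfrac12a\mu_r(A).
\]
Let $g=Q_r\one_A\le f$, so that $B_s[\one_A,\one_A]=B_r[g,g]+2D$. By (ii), $\bar v_r(f-g)\le LD$. Hence, by \eqref{Bbound},
\[
B_r[f,f]-B_r[g,g]\le2B_r[f,f-g]\le4L\,\bar v_r(f)\,\bar v_r(f-g)\le8L^2\theta D\le D .
\]
Adding these estimates gives $H_r(f)\le H_s(\one_A)-\frac12a\mu_r(A)$, and \eqref{super} follows.

If $v_T(x)\ge\theta$ there is nothing to prove. Otherwise $\Phi_T(\{x\})\le v_T(x)$, by \eqref{Bbound}.
Run the dual from $(x,T)$ back to time $0$, stopping it if $\bar v_s(\xi_s)\ge\theta$.
Let $I$ be the number of immigrants which land in the dual during the rounds it traverses. By \eqref{super},
\[
\frac\theta2\,\Pr(\mbox{the dual is stopped})+\frac12\,\E I\le v_T(x).
\]
If $x\in\eta_T$, then the dual is stopped or $I\ge1$. Thus $\rho_T(x)\le(2/\theta)v_T(x)$.
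\proofend

\section{Slowly varying immigration -- \, Proof of Theorem~\ref{slow}}\label{secslow}

In this section $\rho_r$ and $S_r$, for $r\in b\Z$, refer to the $b$-system of Theorem~\ref{slow}, and $T_0$ is a sufficiently large absolute constant.
We smooth these functions in time, and show that the results satisfy the hypotheses of Lemma~\ref{criterion} for the $a$-system.
Table~\ref{table} lists the scales which determine the choice of $\ell$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|}\hline
Quantity & Order\\ \hline
Typical deviation of the number of jumps in time $T$ & $T^{1/2}$\\
Deviation which we allow & $T^{2/3}$\\
Time over which densities change by a constant factor & $\ell=T^{3/4}$\\
Logarithm of the probability of a larger deviation & $-T^{1/3}$\\
Logarithm of the possible gain from a larger deviation & $T/\ell=T^{1/4}$\\ \hline
\end{tabular}
\end{center}
\caption{The scales used in the proof of Theorem~\ref{slow}.\label{table}}
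\end{table}

Let $\varphi(s)=\ell^{-1}\,{\rm sech}(4s/\ell)$. For real $s$ define
\[
u_s=\sum_{r\in b\Z}b\,\varphi(s-r)\rho_r,\qquad
R_s=\sum_{r\in b\Z}b\,\varphi(s-r)S_r,\qquad
\tilde\mu_s=\sum_{r\in b\Z}b\,\varphi(s-r)\mu_r ,
\]
and let $\gamma_s(x)=R_s(x)/u_s(x)$.

\begin{lemma}\label{smooth}
These functions have the following properties.
\begin{itemize}
\item[\rm(a)] If $r\in b\Z$ and $|r-s|\le2$, then $u_s\asymp\rho_r$, $R_s\asymp S_r$ and $\tilde\mu_s\asymp\mu_r$.
Between times $s$ and $s'$, each of $u$, $R$, $\tilde\mu$ changes by a factor at most $e^{4|s-s'|/\ell}$.
\item[\rm(b)] For $0<\delta\le1$,
\begin{equation}\label{anystep}
u_{s+\delta}=u_sP_\delta+\delta(\tilde\mu_s-R_s)+O(\delta u_s/\ell^2).
\end{equation}
Also $u_sK\le(1+\gamma_s+5/\ell)u_s$.
\item[\rm(c)] There is an absolute constant $c_0>0$ such that $u_s(x)\le2c_0$ implies $R_s(x)\le Cu_s(x)^2$ and $\gamma_s(x)\le1/2$.
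\end{itemize}
\end{lemma}

\proofstart
(a) Shifting time by $d\in b\Z$ replaces the immigration by one which is at least $\kappa=e^{-|d|/\ell}$ times as large.
Both $\rho$ and $S$ increase with the immigration. Suppose that we keep each immigrant independently with probability $\kappa$.
Distinct particles consist of disjoint non-empty groups of immigrants, so they are kept independently, each with probability at least $\kappa$.
If $Y\ge1$ particles arrive at a vertex and $Y'$ of them are kept, then $(Y'-1)_+$ is at least the number of $i\ge2$
such that the first and the $i$-th are both kept. Its mean is thus at least $\kappa^2(Y-1)$. We conclude that
\[
\rho_{r+d}\ge e^{-|d|/\ell}\rho_r,\qquad S_{r+d}\ge e^{-2|d|/\ell}S_r .
\]
The first assertion follows, since $\varphi(s)\asymp\ell^{-1}e^{-4|s|/\ell}$. The second follows from $|\varphi'|\le4\varphi/\ell$.

(b) Smoothing \eqref{rate} gives the exact identity
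\[
(u_{s+b}-u_s)/b=u_sK-u_s+\tilde\mu_s-R_s .
\]
The left side is at most $5u_s/\ell$, which gives the bound on $u_sK$.
Since $|\varphi''|\le16\varphi/\ell^2$, we have $(u_{s+\delta}-u_s)/\delta=\partial_su_s+O(u_s/\ell^2)$ for all $0<\delta\le1$.
Comparing a general $\delta$ with $\delta=b$ gives \eqref{anystep}.

(c) By \eqref{rate} and the slow variation of $\rho$, we have $\rho_rK+\mu_r\le2\rho_r+S_r$.
At a vertex where $\rho_{r+b}\le1/4$, Lemma~\ref{oneround} then gives $S_r\le8\rho_r\rho_{r+b}$. Now apply (a).
\proofend

Fix a time $s$ and a vertex $x$ with $u_s(x)\le c_0$. We define functions which count paths to $x$ by their number of jumps,
and so do not depend on a clock. Let $g_0=\one_x$,
\begin{equation}\label{gdef}
g_{j+1}=\one\{u_{s-j-1}\le2c_0\}\;K\brac{e^{-4\gamma_{s-j}}g_j}\qquad(0\le j<2T),
\end{equation}
and $g_j=0$ for $j>2T$. Group them into blocks $G_i=\sum_{i^2\le j<(i+1)^2}g_j$, for $i\ge0$, and put
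\[
{\cal E}=\sum_{i\ge0}\frac{R_{s-i^2}(G_i^2)}{i+1}.
\]
For $0\le r,j\le4T$ we have $4|r-j|/\ell\le16T^{-1/4}|\sqrt r-\sqrt j|$. So, after decreasing $c$, \eqref{binup} yields
\begin{equation}\label{weighted}
e^{4|r-j|/\ell}\,p^a_r(j)\le\frac{C}{1+\sqrt r}\,e^{-c|\sqrt j-\sqrt r|},
\end{equation}
and likewise for $p^b_r$. The right side has a bounded sum over $j$. It also has a bounded sum over $r\in a\Z$, if each term is given weight $a$.

\begin{lemma}\label{blocks}
${\cal E}\le Cu_s(x)^2$.
\end{lemma}

\proofstart
Let $M_j=u_{s-j}(g_j)$. By \eqref{anystep} with $\delta=1$,
\[
u_{s-j-1}K\le(1+2\gamma_{s-j}+C/\ell^2)\,u_{s-j}.
\]
On the support of $g_j$ we have $\gamma_{s-j}\le1/2$, and $(1+2\gamma)e^{-4\gamma}\le1-\gamma$ for $0\le\gamma\le1/2$. Hence
\[
M_{j+1}\le(1+C/\ell^2)M_j-R_{s-j}(g_j).
\]
Since $2T\le\ell^2$, it follows that
\begin{equation}\label{first}
\max_jM_j\le Cu_s(x),\qquad \sum_jR_{s-j}(g_j)\le Cu_s(x).
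\end{equation}

For $r\in b\Z\cap[0,4T]$ let $f_r=\sum_jp^b_r(j)g_j$. We have $g_{j+1}\le Kg_j$ and
$p^b_{r+b}(j)=(1-b)p^b_r(j)+b\,p^b_r(j-1)$, so $f_{r+b}\le P_bf_r$.
Thus Lemma~\ref{pairs} applies to the $b$-system, with final time $s'=\lfloor s\rfloor$ and $h_{s'-r}=f_r$.
By Lemma~\ref{smooth}(a), \eqref{weighted} and \eqref{first},
\begin{align*}
\rho_{s'-r}(f_r)&\le C\sum_je^{4|r-j|/\ell}p^b_r(j)\,M_j\le Cu_s(x),\\
\Sigma&\le C\sum_j\sum_{r<4T}b\,e^{4|r-j|/\ell}p^b_r(j)\,R_{s-j}(g_j)\le Cu_s(x).
\end{align*}
Lemma~\ref{pairs} therefore gives
\begin{equation}\label{bside}
\sum_{r\in b\Z\cap[0,4T)}b\,R_{s-r}(f_r^2)\le Cu_s(x)^2 .
\end{equation}
Let $i\le\sqrt{2T}$ and $(i+1)^2\le r<(i+2)^2$. Then $r<4T$ and $R_{s-r}\ge cR_{s-i^2}$. By \eqref{binlow}, $f_r\ge cG_i/(i+1)$.
These intervals of $r$ are disjoint and have length $2i+3$. So the left side of \eqref{bside} is at least $c\,{\cal E}$.
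\proofend

We now return from jump counts to real time, using the clock of the $a$-system. Put
\[
\beta_r=e^{-8\gamma_r}\one\{u_r\le c_0\},\qquad Q_r=(1-a)I+aK\beta_r .
\]

\begin{lemma}\label{aside}
Let $s\in a\Z\cap(0,T]$ and $u_s(x)\le c_0$. Let $h_0=\one_x$ and $h_{k+1}=Q_{s-(k+1)a}h_k$, and put
$\hat h_k=\one\{u_{s-(k+1)a}\le c_0\}\,h_k$. Then
\[
\sum_{0\le k<s/a}a\,R_{s-(k+1)a}(\hat h_k^2)\le Cu_s(x)^2 .
\]
\end{lemma}

\proofstart
Fix $k$ and write $r=ka\le T$. Mark each of the last $k$ rounds before time $s$ independently with probability $a$.
Let the marked rounds begin at times $r_0>r_1>\cdots>r_{J-1}$. Expanding the product which defines $h_k$ gives
\[
h_k=\E\,W,\qquad W=K\beta_{r_{J-1}}\cdots K\beta_{r_0}\one_x .
\]
Call the marking {\em typical\/} if, for each $k'\le k$, the number of marks in the last $k'$ rounds is within $T^{2/3}$ of $k'a$.
By the maximal form of Bernstein's inequality, the marking is atypical with probability at most $2e^{-T^{1/3}/3}$.

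Suppose that the marking is typical. Then $J\le2T$. Also $|r_i-(s-i)|\le\ell/16$ for all $i<J$, and $|r+a-J|\le\ell/16$.
By Lemma~\ref{smooth}(a), over a time $\ell/16$ both $u$ and $\gamma$ change by a factor less than $2$. Thus
\[
\beta_{r_i}\le e^{-4\gamma_{s-i}}\one\{u_{s-i}\le2c_0\},\qquad \one\{u_{s-r-a}\le c_0\}\le\one\{u_{s-J}\le2c_0\}.
\]
Comparing with \eqref{gdef}, we get $\one\{u_{s-r-a}\le c_0\}\,W\le g_J$. It follows that
\begin{equation}\label{split}
\hat h_k\le\sum_jp^a_r(j)g_j+e_k,\qquad e_k=\one\{u_{s-r-a}\le c_0\}\,\E\,[W;\mbox{ atypical}].
\end{equation}

We first bound the contribution of $e_k$. Lemma~\ref{smooth}(b) gives $u_{r_i}K\beta_{r_i}\le e^{5/\ell}u_{r_i}$.
Use this at each marked round, and Lemma~\ref{smooth}(a) between them. For every marking we obtain
\[
u_{s-r-a}(W)\le e^{(4T+5J)/\ell}\,u_s(x).
\]
As $\E e^{10J/\ell}\le e^{CT^{1/4}}$, the Cauchy--Schwarz inequality gives
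\[
u_{s-r-a}(e_k)\le C\exp\brac{CT^{1/4}-T^{1/3}/6}u_s(x)\le u_s(x)/T .
\]
By Lemma~\ref{smooth}(c), $R_{s-r-a}(e_k^2)\le C\,u_{s-r-a}(e_k)^2\le Cu_s(x)^2/T^2$.
The sum over $k$, with weight $a$, is at most $Cu_s(x)^2$.

For the main term in \eqref{split}, inequality \eqref{binup} and Cauchy--Schwarz give
\[
\Big(\sum_jp^a_r(j)g_j\Big)^2\le\frac{C}{(1+\sqrt r)^2}\sum_ie^{-c|i-\sqrt r|}G_i^2 .
\]
We have $R_{s-r-a}\le Ce^{4|r-i^2|/\ell}R_{s-i^2}$, and the exponential factor is absorbed by decreasing $c$, as in \eqref{weighted}.
Grouping the values of $r$ according to $q=\lfloor\sqrt r\rfloor$, we find
\[
\sum_{r\in a\Z,\;r\ge0}\frac{a\,e^{-c|i-\sqrt r|}}{(1+\sqrt r)^2}\le C\sum_{q\ge0}\frac{e^{-c|i-q|}}{q+1}\le\frac{C}{i+1}.
\]
So the main term contributes at most $C{\cal E}$, and Lemma~\ref{blocks} completes the proof.
\proofend

{\bf Proof of Theorem~\ref{slow}.}
Let $w_s=C_1e^{C_2s/\ell^2}$, where $C_1\ge1$ and $C_2$ are absolute constants.
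Choose $C_1$ so that $C_1\tilde\mu_s\ge\mu_s$. By \eqref{anystep} with $\delta=a$, we can choose $C_2$ so that $v_s=w_su_s$ satisfies
\[
v_{s+a}\ge v_sP_a+a\mu_s-aw_sR_s\qquad(s\ge0).
\]
On $[0,T]$ we have $C_1\le w_s\le2C_1$. Let $\sigma_s=w_sR_s\one\{u_s\le c_0\}$, and let $\beta_s$ be as above.

We check the hypotheses of Lemma~\ref{criterion} with a large absolute constant $L$.
If $v_s(x)\le1/L$ and $r=s-a$, then $u_s(x)\le c_0$ and $u_r(x)\le c_0$. So (i) holds.
By Lemma~\ref{smooth}, at the vertex $x$ we have
\[
\sigma_r\le v_r/2\le v_s,\qquad (1-\beta_r)\,(v_rK)\le8\gamma_r\cdot2v_r=16\sigma_r ,
\]
which is (ii). Condition (iii) is Lemma~\ref{aside}. Hence $\rho^{a,+}_T\le Cv_T\le C\rho^{b,\pm}_T$.
\proofend

\section{Occupation probabilities: Proof of Theorem~\ref{pointwise}}\label{secpoint}

The immigration \eqref{profile} needs time about $\ell\log Z$ to fall by a factor $Z$.
To use it without a dependence on $n$, we first prove \eqref{goal1} up to a factor which is polynomial in $t$.

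\begin{lemma}\label{crude}
For $a,b\in\cA$ and integers $t\ge4$, we have $\rho^a_{2t}\le Ct\rho^b_t$.
\end{lemma}

\proofstart
Let $\delta=1-(1-a)^{1/a}\ge1-1/e$. For an integer $i$ and $s\ge i$, monotonicity gives
$\rho^a_{s+a}\le(1-a)\rho^a_s+a\rho^a_iK$. Iterating over a unit of time,
\begin{equation}\label{unit}
\rho^a_{i+1}\le\min(1,\rho^a_iP_\delta).
\end{equation}

Write $\rho=\rho^b$, and for $s\in b\Z$, $s\ge0$, put $y_s=\sum_{k\ge0}b\,e^{-kb/2}\rho_{s+kb}$.
Since $4^{-r}\rho_s\le\rho_{s+r}\le\rho_s$, we have $y_s\le3\rho_s$ and $y_s\ge y_{s+1/2}\ge\rho_s/14$.

Suppose that $\rho_s(x)\le1/t$. In this paragraph all vectors are evaluated at $x$.
For $r\ge s$, Lemma~\ref{oneround} gives $S_r\le(2/t)\rho_rK$. So by \eqref{rate},
\[
0\le\rho_r-\rho_{r+b}\le bD_r,\qquad\mbox{where } D_r=\rho_r-(1-2/t)\rho_rK .
\]
Let $\bar D_r=y_r-(1-2/t)y_rK=\sum_kb\,e^{-kb/2}D_{r+kb}$. Then $y_r-y_{r+b}\le b\bar D_r$ and $0\le\bar D_{r+b}\le e^{b/2}\bar D_r$.
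Summing over half a unit of time gives $y_s-y_{s+1/2}\le2(e^{1/4}-1)\bar D_s\le\delta\bar D_s$. Consequently
\begin{equation}\label{half}
y_{s+1/2}\ge(1-2/t)\,y_sP_\delta .
\end{equation}

We prove by induction that $\rho^a_i\le L_iy_{i/2}$, where $L_i=14t(1-2/t)^{-i}$. For $i=0$ the right side is at least $1$.
At a vertex where $\rho_{i/2}>1/t$ we have $L_{i+1}y_{(i+1)/2}\ge1$. At any other vertex the inductive step follows from \eqref{unit} and \eqref{half}.
Finally, $L_{2t}\le Ct$ and $y_t\le3\rho_t$.
\proofend

The next lemma replaces an initial configuration by immigration.

\begin{lemma}\label{seed}
In the setting of Theorem~\ref{slow}, suppose that $\rho^a_{t_1}\le C_0\mu$ for some integer $t_1\ge0$.
Then $\rho^a_{t_1+T-1}\le C'\rho^{a,+}_T$, where $C'$ depends only on $C_0$.
\end{lemma}

\proofstart
In the system with immigration, a vertex $z$ receives an immigrant by time $1$ with probability at least $1-e^{-\mu(z)/2}$.
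Independently, $\phi_s(z)=z$ for all $0\le s<1$ with probability at least $1/4$.
So at time $1$ the occupied set contains a random set which includes each $z$ independently, with probability at least $c'\rho^a_{t_1}(z)$.
Here $c'>0$ depends only on $C_0$. This set meets any given $A$ with probability at least $\frac{c'}2\min(1,\rho^a_{t_1}(A))$.
By \eqref{hitset}, that is at least $c'/2$ times the probability that the system started from $V$ meets $A$ at time $t_1$.
Now let $A$ be the dual of $x$, run for time $T-1$.
\proofend

{\bf Proof of Theorem~\ref{pointwise}.}
For bounded $t$, \eqref{goal1} follows from $\rho^b_t\ge4^{-t}$. By monotonicity it is then enough to show that
$\rho^a_{5t-1}\le C\rho^b_t$ for large integers $t$.
Take $T=3t$ and $\mu=t\rho^b_t$. By Lemma~\ref{crude}, Lemma~\ref{seed} and Theorem~\ref{slow},
\[
\rho^a_{5t-1}\le C\rho^{a,+}_T\le C\rho^{b,\pm}_T .
\]
We show that $\rho^{b,\pm}_T(x)\le5\rho^b_t(x)$. Let $(\xi_s)$ be the dual of $(x,T)$ in the $b$-system, and let $\tau$ be a stopping time for it
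(with time running backwards). By \eqref{hitset}, given $\xi_\tau$, the dual survives for a further time $t$ with probability at least
$\frac12\min(1,\rho^b_t(\xi_\tau))$. In that event it has survived for at least time $t$ altogether. Thus
\begin{equation}\label{stop}
\E\min(1,\rho^b_t(\xi_\tau))\le2\rho^b_t(x).
\end{equation}

If $x$ is occupied at time $T$, then one of the following three events occurs.
\begin{itemize}
\item $\xi_{2t}\ne\emptyset$. This has probability $\rho^b_t(x)$.
\item $\rho^b_t(\xi_s)>1$ for some $s\in(2t,3t]$. By \eqref{stop}, this has probability at most $2\rho^b_t(x)$.
\item For some $s\in[2t,3t)$ we have $\rho^b_t(\xi_{s+b})\le1$, and an immigrant of the round beginning at $s$ lands in $\xi_{s+b}$.
By \eqref{stop}, this has probability at most
\[
\sum_{s}b\,e^{-s/\ell}\,t\cdot2\rho^b_t(x)\le2t^2e^{-2t/\ell}\rho^b_t(x)\le2\rho^b_t(x).
\]
\end{itemize}
This proves \eqref{goal1}, and hence the theorem for finite $V$.

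If $V$ is countable, take a finite set $U$ containing $x$, and send all transitions which leave $U$ to a new absorbing state.
The resulting chain is finite and lazy. In both models its occupation probability at $x$ is the probability that some particle
reaches $x$ at the given time without having left $U$. This increases to $\rho_t(x)$ as $U$ increases to $V$.
\proofend

\section{Coalescence time: Proof of Theorem~\ref{main}}\label{secmain}

We prove the three inequalities in \eqref{goal2}. Let $N^a_t$ be the number of particles at time $t$ in the $a$-system started from $V$.
Waiting for one pair at a time to meet, we get
\begin{equation}\label{finish}
\tc^a\le t+\tm^a\,\E N^a_t .
\end{equation}
By Lemma~\ref{negcor} and Chebyshev's inequality, if $\E N^b_t>1$ then
\begin{equation}\label{cheb}
\Pr(N^b_t=1)\le\frac{\E N^b_t}{(\E N^b_t-1)^2}.
\end{equation}

\subsection*{The meeting time}

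Let $C_*$ be the constant of Theorem~\ref{slow}, and put $k=6C_*+2$. Let $t$ be the least integer which exceeds
both $5k^2\tm^b$ and a large absolute constant. Then $t\le C\tm^b$. Apply Theorem~\ref{slow} with $T=2t$ and $\mu=k\pi/\ell$.

In the $b$-system the total number of immigrants is Poisson with mean at most $3k$.
The expected number which arrive after time $t$ is at most $2ke^{-t/\ell}\le1$.
Two immigrants present at time $t$ are still apart at time $2t$ with probability at most $\tm^b/t$,
so the expected number of such pairs is at most $1$. Hence the expected number of particles at time $T$ is at most $3$.
By Theorem~\ref{slow}, in the $a$-system it is at most $3C_*$.

The number of immigrants to the $a$-system is Poisson, with mean between $k/2$ and $2k$.
When the later of two immigrants arrives, their positions are independent with law $\pi$.
Let $p$ be the probability that two independent stationary $a$-walks meet within time $T$.
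The expected number of pairs of immigrants which have merged by time $T$ is at most $2k^2p$.
The number of particles is at least the number of immigrants minus the number of merged pairs.
Therefore $k/2-2k^2p\le3C_*$, that is, $p\ge1/(2k^2)$.

Now use Lemma~\ref{mix} with $\epsilon=1/(8k^2)$. From any starting vertices, two $a$-walks meet within time $C\tm^b$
with probability at least $1/(4k^2)$. Restarting until they meet gives $\tm^a\le C\tm^b$.

\subsection*{The multiplicative bound}

Let $t=\lceil2\tc^b\rceil$. By Markov's inequality $\Pr(N^b_t=1)\ge1/2$, so $\E N^b_t\le4$ by \eqref{cheb}.
Summing \eqref{goal1} over the vertices gives $\E N^a_{6t}\le C$. By \eqref{finish},
\[
\tc^a\le6t+C\tm^a\le C(\tc^b+\tm^b)\le C\tc^b .
\]

\subsection*{The additive bound}

Let $\Delta=\lceil2\tm^b\rceil$. In time $\Delta$, each particle merges with a chosen particle with probability at least $1/2$. So
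\begin{equation}\label{halve}
\E N^b_{s+\Delta}-1\le\tfrac12(\E N^b_s-1).
\end{equation}
Let $t\ge0$ be the least integer with $\E N^b_t\le8$. By \eqref{halve}, $t=O(\tm^b\log n)$.
Also, whenever $s=t-1-j\Delta\ge0$ with $j\ge0$, we have $\E N^b_s-1\ge7\cdot2^j$, and then $\Pr(N^b_s=1)\le2^{-j}$ by \eqref{cheb}.
Summing over $j$ shows that
\begin{equation}\label{lowert}
\tc^b\ge t-1-2\Delta .
\end{equation}

Let $T\ge T_0$ be the least integer with $T\ge t+T^{3/4}\log(nT)$. Then $T=O(t+\log^4n)$. Using $t=O(\tm^b\log n)$, we get
\begin{equation}\label{gap}
T-t=O\brac{(\tm^b\log n+\log^4n)^{3/4}\log(nT)}=O(\tm^b+\log^7n).
\end{equation}
Apply Theorem~\ref{slow} with $\mu\equiv1$. In the $b$-system, the expected number of immigrants which arrive after time $T-t$
is at most $nTe^{-(T-t)/\ell}\le1$. The particles present at time $T-t$ occupy at most $8$ vertices at time $T$, in expectation.
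Thus $\sum_x\rho^{b,\pm}_T(x)\le9$. By Theorem~\ref{slow} and Lemma~\ref{seed} with $t_1=0$, we obtain $\E N^a_{T-1}\le C$.
Combining \eqref{finish}, \eqref{lowert} and \eqref{gap},
\[
\tc^a\le T+C\tm^a\le\tc^b+C(\tm^b+\log^7n).
\]
This establishes \eqref{goal2}. Taking one of $a,b$ equal to $1/2$ and letting the other tend to $0$ proves Theorem~\ref{main}.
\proofend

\begin{thebibliography}{99}

\bibitem{Aldous} D. Aldous. Meeting times for independent Markov chains.
{\em Stochastic Processes and their Applications\/} 38:185--193, 1991.

\bibitem{AlFi} D. Aldous and J. Fill. {\em Reversible Markov Chains and Random Walks on Graphs.} Unfinished monograph, 2002.

\bibitem{Arratia} R. Arratia. Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$.
{\em Annals of Probability\/} 9:909--936, 1981.

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres. Martin capacity for Markov chains.
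{\em Annals of Probability\/} 23:1332--1346, 1995.

\bibitem{BGKM} P. Berenbrink, G. Giakkoupis, A.-M. Kermarrec and F. Mallmann-Trenn.
Bounds on the voter model in dynamic networks. In {\em ICALP 2016}. arXiv:1603.01895.

\bibitem{BK} J. van den Berg and H. Kesten. Asymptotic density in a coalescing random walk model.
{\em Annals of Probability\/} 28:303--352, 2000.

\bibitem{BG} M. Bramson and D. Griffeath. Asymptotics for interacting particle systems on $\Z^d$.
{\em Z. Wahrscheinlichkeitstheorie verw. Gebiete\/} 53:183--196, 1980.

\bibitem{CSC} G.-Y. Chen and L. Saloff-Coste. Comparison of cutoffs between lazy walks and Markovian semigroups.
{\em Journal of Applied Probability\/} 50:943--959, 2013.

\bibitem{CEOR} C. Cooper, R. Els\"asser, H. Ono and T. Radzik. Coalescing random walks and voting on connected graphs.
{\em SIAM Journal on Discrete Mathematics\/} 27:1748--1758, 2013. arXiv:1204.4106.

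\bibitem{Cox} J. T. Cox. Coalescing random walks and voter model consensus times on the torus in $\Z^d$.
{\em Annals of Probability\/} 17:1333--1366, 1989.

\bibitem{HP} Y. Hassin and D. Peleg. Distributed probabilistic polling and applications to proportionate agreement.
{\em Information and Computation\/} 171:248--268, 2001.

\bibitem{HLYZ} J. Hermon, S. Li, D. Yao and L. Zhang. Mean field behavior during the Big Bang regime for coalescing random walks.
{\em Annals of Probability\/} 50, 2022. arXiv:2105.11585.

\bibitem{KMS} V. Kanade, F. Mallmann-Trenn and T. Sauerwald. On coalescence time in graphs: When is coalescing as fast as meeting?
In {\em SODA 2019}. arXiv:1611.02460.

\bibitem{Ol12} R. I. Oliveira. On the coalescence time of reversible random walks.
{\em Transactions of the American Mathematical Society\/} 364:2109--2128, 2012.

\bibitem{Ol13} R. I. Oliveira. Mean field conditions for coalescing random walks.
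{\em Annals of Probability\/} 41, 2013. arXiv:1109.5684.

\bibitem{OP} R. I. Oliveira and Y. Peres. Random walks on graphs: new bounds on hitting, meeting, coalescing and returning.
In {\em ANALCO 2019}. arXiv:1807.06858.

\end{thebibliography}
\end{document}
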